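# Noncommutative General Relativity for Noncompact Structure Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the groupoid model of Heller, Sasin and Odrzygóźdź, gravity is the geometry of derivations of the convolution algebra of $\Gamma=E\times G$. For infinite $G$ the Ricci tensor is a trace over infinitely many inner derivations, and this part of it has so far been postulated or left out. For every noncompact Lie group $G$ with finitely many components, we construct a gauge invariant, positive definite metric on the inner derivations which is exactly flat. The Ricci tensor becomes the trace of an operator of finite rank, and the generalized Einstein equation is equivalent to the classical vacuum equation. No such metric exists for a compact group. In a large class of metrics, convergence of the Ricci trace alone forces our metric, up to a reparametrization of its Hamiltonian. Its geodesics are the Møller operators of quantum scattering theory.

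## 1 Introduction

Geroch [5] showed that general relativity can be written in terms of the algebra of smooth functions and its derivations. Dubois-Violette [6] developed the corresponding calculus for noncommutative algebras. The metric, the Koszul formula and the curvature tensor carry over to that setting. The Ricci tensor does not carry over automatically, because it is a trace.

Heller, Sasin and Odrzygóźdź [1] applied this method to the groupoid $\Gamma=E\times G$, where $E$ is a principal $G$-bundle over space-time. They aimed at a model valid for noncompact $G$, whose Einstein equation splits into the classical equation and an equation for the noncommutative part. Their Ricci tensor is computed in a finite basis of derivations. No such basis exists once the inner derivations are included and $G$ is infinite.

Later work met this difficulty in three ways. In [2] the inner derivations carry the trace metric, and their Ricci tensor is postulated, by analogy, to be proportional to it. In [3] they are removed from the gravitational sector. In [4] all derivations are treated, but $G$ is finite. The difficulty is familiar from infinite-dimensional groups. Gordina [7] found divergent Ricci curvature on Hilbert–Schmidt groups, and Freed [8] needed a conditionally convergent trace on loop groups.

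We remove the difficulty without regularization. A noncompact group has a one-parameter subgroup which escapes to infinity. Let $D$ be the generator of its action on the fibres of $E$. We measure an inner derivation ${\rm ad}\,a$ by the Hilbert–Schmidt norm of $[D,a]$, and prove the following.

1. This metric has a flat Levi-Civita connection. The generalized Einstein equation is therefore well defined on horizontal, vertical and inner derivations together, and it reduces exactly to the classical one (Theorems 3.1 and 4.1).
2. A gauge invariant, positive definite, flat metric on the inner derivations exists if and only if $G$ is noncompact (Theorem 5.1).
3. Among metrics given by a weight on the spectrum of $D$, the Ricci series converges only for the flat metrics obtained by replacing $D$ with $f(D)$ (Theorem 5.2). In particular, it diverges for the metric of [2].
4. The geodesics are Møller wave operators (Proposition 6.1).

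Several ingredients are known. Flat invariant connections arise from affine representations with bijective orbit map [9]. In finite dimensions a positive definite flat metric forces solvability [10], whereas our Lie algebra contains every $\mathfrak{su}(n)$. The closest precedent we know is the flat $\dot H^1$ metric of Bauer, Bruveris and Michor [11] on diffeomorphisms of the line. They too must enlarge the Lie algebra at one end of the line to obtain a connection. Hilbert–Schmidt orbits of self-adjoint operators are studied in [12]. The inverse of ${\rm ad}\,D$, and its use in constructing wave operators, are due to Friedrichs [13]. To our knowledge, the four results above are new.

Sec. 2 describes the algebra, Sec. 3 its geometry and Sec. 4 the Einstein equation. Sec. 5 contains the converse and uniqueness results, and Sec. 6 treats the quantum sector.

## 2 The Groupoid Algebra and Its Retarded Extension

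Let $(M,g)$ be a space-time and $\pi:E\to M$ a principal bundle. Its structure group $G$ is a Lie group of positive dimension with finitely many components. As in [2], we identify $\Gamma$ with $E\times_ME$ by $(p,\gamma)\mapsto(p,p\gamma)$. Left Haar measure induces a measure on each fibre $E_m$. The algebra is ${\cal A}=C_c^\infty(\Gamma,{\bf C})$, with
$$(ab)(p,q)=\int a(p,r)b(r,q)\,dr,\qquad a^*(p,q)=\overline{a(q,p)},\qquad ({\rm Tr}\,a)(m)=\int_{E_m}a(p,p)\,dp .$$
It is a module over $Z=C^\infty(M,{\bf R})$. Adjoining the functions on $M$ gives a unital algebra, to which all derivations below extend.

Let $\mathfrak a$ be the anti-Hermitian part of ${\cal A}$. The form $\langle y,z\rangle=-{\rm Tr}(yz)$ on $\mathfrak a$ is $Z$-valued, symmetric and positive definite.

Let $\mathfrak X^G$ be the module of $G$-invariant vector fields on $E$. It contains the horizontal and vertical derivations of [2]. A field $X\in\mathfrak X^G$ acts on both arguments of a kernel. Its local flow consists of bundle automorphisms, which preserve the fibre measures. Hence $X$ is a $*$-derivation, and ${\rm Tr}(Xa)=(\pi_*X){\rm Tr}\,a$.

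Until the end of Sec. 4, $G$ is noncompact. By the Cartan–Malcev–Iwasawa theorem [14, Ch. XV] there is $\xi\in\mathfrak g$ for which $t\mapsto\exp t\xi$ is a proper map. For the Lorentz group one can take a boost. Right translation by $\exp t\xi$, normalized by the modular function, defines a unitary group $e^{itD}$ on each $L^2(E_m)$. Put
$$\alpha_t(a)=e^{itD}ae^{-itD},\qquad \delta a=\frac{d}{dt}\Big|_{t=0}\alpha_t(a)=i[D,a].$$
The derivation $\delta$ is $Z$-linear. It commutes with $\mathfrak X^G$ and with gauge transformations, because these commute with the right action of $G$.

The principal ${\bf R}$-bundle $G\to Y=G/\exp{\bf R}\xi$ is trivial, so $G\cong{\bf R}\times Y$ with coordinates $(\tau,\eta)$. We absorb the modular factor into the wave functions. Then
$$L^2(G)=L^2({\bf R};L^2(Y)),\qquad D=-i\partial_\tau,\qquad \delta=\partial_\tau+\partial_{\tau'} .$$

Call a smooth kernel *retarded* if, for some compact $C\subset\Gamma$, its support lies in
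$$\{(p\exp t\xi,\;q\exp t\xi):(p,q)\in C,\ t\ge0\}.$$
Let ${\cal B}$ be the set of retarded kernels $b$ with $\delta b\in{\cal A}$.

**Lemma 2.1.** *${\cal B}$ is a $*$-algebra and a $Z$-module, and it is stable under $\mathfrak X^G$. It contains ${\cal A}$ as an ideal, and ${\rm Tr}[b,a]=0$ for $b\in{\cal B}$, $a\in{\cal A}$. The map $\delta:{\cal B}\to{\cal A}$ is bijective, with inverse*
$$Iy=\int_{-\infty}^0\alpha_t(y)\,dt .$$

**Proof.** By a partition of unity we may work over a trivializing chart. There a kernel is retarded exactly when, on its support, $m,\eta,\eta'$ stay in compact sets and $|\tau-\tau'|\le R$, $\tau\ge-R$ for some $R$.

Products of such kernels are integrals over compact sets, and they are again retarded. They have compact support if one factor does. The trace identity is Fubini's theorem. Integration by parts gives $\delta(bb')=(\delta b)b'+b\,\delta b'$, which belongs to ${\cal A}$ when $b,b'\in{\cal B}$. Stability under $*$, $Z$ and $\mathfrak X^G$ holds because these operations commute with $\delta$ and preserve retardation.

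For $y\in{\cal A}$, the kernel
$$(Iy)(\tau,\tau')=\int_{-\infty}^0y(\tau+t,\tau'+t)\,dt$$
is smooth and retarded, and $\delta Iy=y$. A retarded kernel annihilated by $\delta$ is constant along the flow and vanishes in the far past, so it is zero. □

Let $\mathfrak b$ be the anti-Hermitian part of ${\cal B}$. Each $b\in\mathfrak b$ defines a $*$-derivation ${\rm ad}\,b$ of ${\cal A}$. The elements of $\mathfrak a\subset\mathfrak b$ give the inner $*$-derivations.

## 3 Differential Geometry of the Groupoid

### 3.1 Metric Structure

The classical part of the geometry is a submodule $W\subset\mathfrak X^G$, closed under brackets, with a metric $k$. We treat three cases together.

* **(I)** $W=\mathfrak X^G$ and $k(X,X')=g(\pi_*X,\pi_*X')$. The radical of $k$ consists of the vertical fields, which are the infinitesimal gauge transformations. Degenerate metrics are admitted in [1].
* **(II)** $E$ has a flat connection, $W$ consists of the horizontal lifts, and $k$ is the lift of $g$. This covers the frame bundle of every noncompact four-dimensional space-time with a spinor structure, since that bundle is trivial [15].
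* **(III)** $W=\mathfrak X^G$, and $k$ is any $G$-invariant pseudo-Riemannian metric on $E$. This uses the module of horizontal and vertical derivations of [2, 3].

Let $N=(M,g)$ in cases (I) and (II), and $N=(E,k)$ in case (III). The quotient $\bar W$ of $W$ by the radical of $k$ is the module of vector fields on $M$, or of invariant vector fields on $E$, respectively. It is finitely generated and projective. It carries the Levi-Civita connection $\nabla^N$ of $N$, with curvature $R^N$.

Our module of derivations is
$$V=W\oplus{\rm ad}\,\mathfrak b .$$
It is closed under brackets, since $[X,{\rm ad}\,b]={\rm ad}(Xb)$.

The sum is direct and ${\rm ad}$ is injective. Indeed, suppose that $X+{\rm ad}\,b=0$. Applying this to $fa$ with $f\in Z$ shows that $X$ is vertical. On each fibre the operator $X+b$ then commutes with all smoothing operators, so it is a scalar. The smooth kernel $b$ is thus supported on the diagonal, which gives $b=0$ and $X=0$.

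For $u=X+{\rm ad}\,b$ and $v=X'+{\rm ad}\,b'$ put $\theta u=\delta b$, and define the metric
$${\cal G}(u,v)=k(X,X')+\langle\theta u,\theta v\rangle. \tag{1}$$
Its part on ${\rm ad}\,\mathfrak b$ is positive definite and gauge invariant. In case (II), ${\cal G}$ is nondegenerate and Lorentzian. In case (I) it depends only on $g$ and $\xi$.

**Lemma 3.1.** *For $u,v\in V$ and $y,z\in\mathfrak a$,*
$$u\langle y,z\rangle=\langle u(y),z\rangle+\langle y,u(z)\rangle,\qquad \theta[u,v]=u(\theta v)-v(\theta u). \tag{2}$$
*Moreover, $\mathfrak a$ is dense in $\mathfrak b$ for the metric (1) on each fibre.*

**Proof.** The first identity follows from the Leibniz rule and the trace identities of Sec. 2. For the second,
$$\theta[u,v]=\delta\big(Xb'-X'b+[b,b']\big)=X\delta b'+[b,\delta b']-X'\delta b-[b',\delta b].$$

For density we must approximate any $y\in\mathfrak a$ by elements of $\delta\mathfrak a$. Since $\alpha_ty-y=\delta\int_0^t\alpha_sy\,ds$, we have
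$$y-\frac1n\sum_{j=1}^n\alpha_{jT}\,y\in\delta\mathfrak a .$$
For large $T$ the translates have disjoint supports, so their mean has norm $\|y\|/\sqrt n$. □

Thus $\mathfrak b$ lies in the metric completion of the inner derivations.

### 3.2 Connection and Curvature

By Lemma 2.1, the map $u\mapsto\bar u=(\bar X,\theta u)$ identifies the quotient of $V$ by the radical of ${\cal G}$ with
$$\bar V=\bar W\oplus\mathfrak a .$$
On $\bar V$ the metric is nondegenerate. In cases (II) and (III) we have $\bar V\cong V$.

**Theorem 3.1.** *The Koszul formula for ${\cal G}$ has exactly one solution $\nabla:V\times\bar V\to\bar V$, namely*
$$\nabla_u(\bar X',y)=\big(\nabla^N_{\bar X}\bar X',\;u(y)\big). \tag{3}$$
*Its curvature is*
$$R(u,v)(\bar X'',y)=\big(R^N(\bar X,\bar X')\bar X'',\;0\big). \tag{4}$$

**Proof.** Formula (3) is $Z$-linear in $u$ and satisfies the Leibniz rule. The first identity in (2) shows that it preserves the metric. The second gives $\nabla_u\bar v-\nabla_v\bar u=\overline{[u,v]}$. These two properties imply the Koszul formula in the usual way. The solution is unique because the metric on $\bar V$ is nondegenerate.

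The map $u\mapsto\bar X$ preserves brackets, which gives the first component of (4). The second component is
$$u(v(y))-v(u(y))-[u,v](y)=0 .\qquad\square$$

On ${\rm ad}\,\mathfrak b$ the connection reads
$$\nabla_bb'=I[b,\delta b'].$$
This kernel need not have compact support even when $b$ and $b'$ do. That is the reason for passing from $\mathfrak a$ to $\mathfrak b$.

## 4 Noncommutative General Relativity

As in [1], the Ricci tensor ${\bf ric}(u,v)$ is the trace of the operator $\bar w\mapsto R(w,u)\bar v$. The Ricci operator ${\bf R}$ is defined by ${\bf ric}(u,v)={\cal G}({\bf R}\bar u,\bar v)$, and the generalized Einstein equation is
$${\bf G}\equiv{\bf R}+2\Lambda\,{\rm id}=0. \tag{5}$$

**Theorem 4.1.** *Let $G$ be noncompact. For the metric (1), the operators whose traces define the Ricci tensor and the scalar curvature $r$ have finite rank, and*
$${\bf R}={\bf R}^N\oplus0,\qquad r=r^N .$$
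*Equation (5) holds on all of $\bar V$ if and only if $\Lambda=0$ and $N$ is Ricci flat. In cases (I) and (II) this is exactly the vacuum Einstein equation for $(M,g)$.*

**Proof.** By (4), the operator $\bar w\mapsto R(w,u)\bar v$ annihilates $\mathfrak a$ and takes values in $\bar W$. Its trace is therefore the trace of its restriction to $\bar W$, which is ${\rm Ric}^N(\bar X,\bar X')$. Hence ${\bf R}={\bf R}^N\oplus0$. This operator also has finite rank, and its trace is $r^N$.

On $\mathfrak a$, equation (5) says that $\Lambda=0$. On $\bar W$ it then says that ${\bf R}^N=0$. □

The equation ${\bf R}-\frac12r\,{\rm id}=0$ used in [2] has the same solutions, since its restriction to $\mathfrak a$ gives $r=0$. In case (III) one obtains the Kaluza–Klein vacuum equations on $E$.

Finite groups behave differently. For $|G|=n\ge2$ the inner $*$-derivations on a fibre form $\mathfrak{su}(n)$. This algebra has no positive definite Ricci flat metric, since by Bochner's theorem the Killing fields of a compact Ricci flat manifold commute. So the model of [4] has no solution which is the product of a vacuum space-time and a constant positive definite inner metric.

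## 5 Necessity and Uniqueness

### 5.1 General Inner Metrics

We now work on one fibre and allow $G$ to be compact. Let $\mathfrak a_0$ be the anti-Hermitian part of $C_c^\infty(G\times G)$.

An *inner metric* is a continuous positive definite symmetric form $h$ on $\mathfrak a_0$ whose Levi-Civita connection exists in the completion. This means that for all $u,w\in\mathfrak a_0$ there is an element $U(u,w)$ of the completion such that
$$h(U(u,w),z)=\tfrac12h([z,u],w)+\tfrac12h([z,w],u)\qquad(z\in\mathfrak a_0).$$
The connection is then $\nabla_uw=\frac12[u,w]+U(u,w)$.

The quantity $K(u,w)=h(R(w,u)u,w)$ is given by the standard formulae (cf. [11, 16]), which make sense in the completion:
$$K(u,w)=h(\nabla_wu,\nabla_uw)-h(\nabla_uu,\nabla_ww)-h(\nabla_{[w,u]}u,w), \tag{6}$$
or equivalently
$$\begin{aligned}K(u,w)={}&\|U(u,w)\|^2-h(U(u,u),U(w,w))-\tfrac34\|[u,w]\|^2\\&-\tfrac12h([u,[u,w]],w)-\tfrac12h([w,[w,u]],u).\end{aligned} \tag{7}$$

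We call $h$ *flat* if $K\equiv0$, and *gauge invariant* if it is invariant under left translations of $G$. We say that its *Ricci series converges* if $\sum_nK(u,w_n)$ converges for every $u\in\mathfrak a_0$ and every $h$-orthonormal sequence $(w_n)$ in $\mathfrak a_0$. This is necessary for the operators $R(\cdot,u)u$ to be of trace class.

### 5.2 Compact Groups

**Theorem 5.1.** *A flat gauge invariant inner metric exists if and only if $G$ is noncompact. If $G$ is compact, every gauge invariant inner metric has a plane of positive sectional curvature.*

**Proof.** For noncompact $G$, Lemma 3.1 and Theorem 3.1 show that $h(u,w)=\langle\delta u,\delta w\rangle$ is such a metric.

Let $G$ be compact. Let $P$ project onto a finite sum of isotypic components of the left regular representation, of total dimension at least two. Put $\mathfrak s=\mathfrak{su}(PL^2(G))\subset\mathfrak a_0$. Choose a basis $(\sigma_i)$ of $\mathfrak s$ which is orthonormal for minus the Killing form. Put $\mu=\sum_iU(\sigma_i,\sigma_i)$, so that
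$$h(\mu,z)=\sum_ih([z,\sigma_i],\sigma_i).$$

We claim that $\mu=0$. The group $G$ acts on $\mathfrak s$ by automorphisms, so the functional $h(\mu,\cdot)$ is $G$-invariant. By continuity we may replace $z$ with its average over $G$. An invariant $z$ commutes with $P$, so ${\rm ad}\,z$ acts on $\mathfrak s$ as a derivation. Its matrix in the basis $(\sigma_i)$ is skew, while $h(\sigma_i,\sigma_j)$ is symmetric. The sum therefore vanishes.

Put $T=\sum_i\|\sigma_i\|^2>0$. On $\mathfrak s$ we have $\sum_i({\rm ad}\,\sigma_i)^2=-1$, and consequently $\sum_{i,j}\|[\sigma_i,\sigma_j]\|^2=T$. Summing (7) gives
$$\sum_{i,j}K(\sigma_i,\sigma_j)=\sum_{i,j}\|U(\sigma_i,\sigma_j)\|^2-\|\mu\|^2-\tfrac34T+T\ \ge\ \tfrac14T>0 .\qquad\square$$

### 5.3 Uniqueness of the Metric

Let $G$ be noncompact, with $\dim G\ge2$. From now on $p,q,r,s$ denote points of the spectrum ${\bf R}$ of $D$. Let $\hat a(p,q)$ be the kernel of $a$ after Fourier transformation in $\tau$. It is a Hilbert–Schmidt operator on $L^2(Y)$.

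A *spectral metric* is a form
$$h_x(a,a)=\iint x_{pq}\,\|\hat a(p,q)\|^2_{HS}\,dp\,dq .$$
Here the weight $x_{pq}$ is continuous, symmetric and positive for $p\ne q$. We also require, for some constants $C$ and $d$,
$$x_{pq}\le C(1+|p|+|q|)^d,\qquad (x_{pq}-x_{qr})^2\le C(1+|p|+|q|+|r|)^d\,x_{pr}. \tag{8}$$

These metrics are gauge invariant, because left translations commute with $D$. The trace metric of [2] has $x=1$, and ours has $x=(p-q)^2$. Other examples are $|p-q|$ and $1+p^2+q^2$.

The completion of $\mathfrak a_0$ is the weighted $L^2$ space of anti-Hermitian kernels. If $\Phi$ denotes multiplication by $x$, then $2\Phi U(u,w)=[u,\Phi w]+[w,\Phi u]$. Explicitly,
$$\widehat{U(u,w)}(p,s)=\frac1{2x_{ps}}\int(x_{qs}-x_{pq})\big(\hat u(p,q)\hat w(q,s)+\hat w(p,q)\hat u(q,s)\big)\,dq. \tag{9}$$
By (8) this kernel has finite norm. Thus every spectral metric is an inner metric.

**Theorem 5.2.** *For a spectral metric the following are equivalent:*

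*(a) its Ricci series converges;*

*(b) $x_{pq}=(f(p)-f(q))^2$ for a continuous, strictly monotone function $f$;*

*(c) it is flat.*

*If these conditions hold and $x_{pq}$ depends only on $p-q$, then $h_x$ is a constant multiple of $\langle\delta\,\cdot,\delta\,\cdot\rangle$.*

**Proof.** It is clear that (c) implies (a).

*(b) implies (c).* The derivation $\delta_f=i[f(D),\cdot\,]$ identifies the completion with the anti-Hermitian Hilbert–Schmidt operators. As in Theorem 3.1, $\nabla_uw$ corresponds to $[u,\delta_fw]$. Put $y=\delta_fu$. Then (6) and the Jacobi identity give
$$K(u,w)=\big\langle[w,[u,y]]-[u,[w,y]]-[[w,u],y],\;\delta_fw\big\rangle=0 .$$

*(a) implies (b).* We first compute $K$ on a suitable sequence, and then solve the resulting equation for $x$.

Since $\dim Y\ge1$, the space $C_c^\infty(Y)$ contains an infinite orthonormal sequence. Let $e_{ij}$ be the corresponding matrix units. For $a,b\in C_c^\infty({\bf R}^2,{\bf C})$ and $n\ge3$, put
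$$u=a\otimes e_{12}-a^*\otimes e_{21},\qquad w_n=b\otimes e_{2n}-b^*\otimes e_{n2}.$$
The $w_n$ are orthogonal and have equal norms. We have $[u,w_n]=ab\otimes e_{1n}-(ab)^*\otimes e_{n1}$.

For a function $F(p,q,r,s)$ write
$$\{F\}=2\int F\;\hat a(p,q)\hat b(q,s)\,\overline{\hat a(p,r)\hat b(r,s)}\;dp\,dq\,dr\,ds ,$$
and set
$$A=\frac{(x_{qs}-x_{pq})(x_{rs}-x_{pr})}{x_{ps}},\qquad B=\frac{(x_{pq}-x_{pr})(x_{qs}-x_{rs})}{x_{qr}},$$
$$S=x_{pq}+x_{pr}+x_{qs}+x_{rs}.$$
By (8) these functions are polynomially bounded, so all the integrals below converge absolutely.

Formula (9) gives
$$\|U(u,w_n)\|^2=\tfrac14\{A\},\qquad h_x(U(u,u),U(w_n,w_n))=\tfrac12\{B\}.$$
Only the $e_{22}$ components contribute to the second product. Further, $\|[u,w_n]\|^2=\{x_{ps}\}$, and
$$h_x([u,[u,w_n]],w_n)=-\langle[u,w_n],[u,\Phi w_n]\rangle=-\tfrac12\{x_{qs}+x_{rs}\}.$$
In the same way $h_x([w_n,[w_n,u]],u)=-\frac12\{x_{pq}+x_{pr}\}$. Substituting in (7), we obtain
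$$K(u,w_n)=\tfrac14\{A-2B-3x_{ps}+S\}. \tag{10}$$

This expression does not depend on $n$. By (a) it vanishes for all $a$ and $b$. Polarize in $a$ and in $b$, and take all four functions to be products of functions of one variable. The resulting test functions span a dense subspace of the Schwartz space on ${\bf R}^4$. By continuity,
$$A-2B-3x_{ps}+S=0\qquad(p\ne s,\ q\ne r).$$

The substitution $(p,q,r,s)\mapsto(q,p,s,r)$ exchanges $A$ and $B$ and fixes $S$. Hence also $B-2A-3x_{qr}+S=0$. Eliminating $B$ gives
$$A=S-x_{ps}-2x_{qr}. \tag{11}$$
By continuity, (11) holds for all $q,r$ whenever $p\neq s$.

Setting $q=p$ and $r=s$ in (11) gives $x_{pp}x_{ss}=0$ for $p\ne s$. By continuity, $x$ vanishes on the diagonal.

Now fix $p\ne s$ and put
$$f(q)=\frac{x_{pq}-x_{qs}}{2\sqrt{x_{ps}}},$$
so that $A=4f(q)f(r)$. The case $r=q$ of (11) gives $4f(q)^2=2(x_{pq}+x_{qs})-x_{ps}$. Therefore $S-x_{ps}=2f(q)^2+2f(r)^2$, and (11) becomes
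$$x_{qr}=(f(q)-f(r))^2 .$$
The function $f$ is continuous and injective, hence strictly monotone. This proves (b).

Finally, suppose that $x_{pq}$ depends only on $p-q$. By monotonicity so does $f(p)-f(q)$, and a continuous function with this property is affine. □

For $x=1$, formula (10) gives $K(u,w_n)=\frac14\|[u,w_n]\|^2$, which is in general a positive constant. The Ricci tensor postulated in [2] is therefore not the trace of the curvature.

Theorem 5.2 also gives a precise form to the expectation in [1] that the noncommutative part of the metric is essentially unique. Among spectral metrics, the mere existence of the Einstein equation selects the flat ones, and the equation then forces $\Lambda=0$.

## 6 Quantum Sector of the Model

Let $G$ be noncompact and $\Lambda=0$. In [1], the quantum dynamics along $v\in\ker{\bf G}$ is postulated to be $i\hbar\,v(a)=[F_v,a]$ in the regular representation.

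By Theorem 4.1, every $v={\rm ad}\,b$ with $b\in\mathfrak b$ belongs to $\ker{\bf G}$. The operator $F_v=i\hbar b$ is self-adjoint, and it is bounded by (12) below. Formula (3) gives
$$i\hbar\,\theta(\nabla_vw)=[F_v,\theta w].$$
Thus the postulated Heisenberg derivative is the Levi-Civita derivative.

We next determine the geodesics on a fibre. Let ${\cal F}$ be Friedrichs' space of kernels with
$$\|y\|_1=\iint\|y(\tau,\tau')\|_{HS}\,d\tau\,d\tau'<\infty .$$
The norm of $(Iy)(\tau,\tau')$ is dominated by a function of $\tau-\tau'$ whose integral is $\|y\|_1$. Hence
$$\|Iy\|_{op}\le\|y\|_1,\qquad \|y\,Iz\|_1\le\|y\|_1\|z\|_1,\qquad \|(Iz)y\|_1\le\|y\|_1\|z\|_1 . \tag{12}$$
The identity
$$Iy\,Iz=I\big(y\,Iz+(Iy)z\big) \tag{13}$$
holds for test kernels by Lemma 2.1, and on ${\cal F}$ by density.

A unitary curve $\Omega(\lambda)$ with velocity $b=\Omega^{-1}\dot\Omega=Iy$ is a geodesic when $\dot b+\nabla_bb=0$, that is, when
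$$\dot y=-[Iy,y].$$
By (12), this equation has unique local solutions in ${\cal F}$.

**Proposition 6.1.** *Let $y_0\in\mathfrak a_0$ and $H_\lambda=D+i\lambda y_0$. For $|\lambda|\,\|y_0\|_1<\frac12$, the geodesic with $\Omega(0)=1$ and initial velocity $Iy_0$ is the Møller operator*
$$\Omega(\lambda)=\mathop{\rm s\text{-}lim}_{t\to-\infty}e^{itH_\lambda}e^{-itD}.$$

**Proof.** We use Friedrichs' construction [13]. By (12), the equation $z=\lambda y_0+\lambda y_0\,Iz$ has a unique solution in ${\cal F}$. It is analytic in $\lambda$ and satisfies $\|z\|_1<1$. Thus $\Omega=1+Iz$ is invertible, and $z=\lambda y_0\Omega$. By (13) and $y_0^*=-y_0$,
$$\Omega^*\Omega=1+I(\Omega^*z+z^*\Omega)=1 ,$$
so $\Omega$ is unitary.

Put $y=\Omega^*y_0\Omega$ and $b=Iy$. By (13), $\Omega b=I\zeta$, where
$$\zeta=\Omega y+zb=y_0\Omega+\lambda y_0\,I\zeta .$$
The derivative $\dot z$ solves the same linear equation, so $\dot z=\zeta$ and $\dot\Omega=\Omega b$. It follows that $\dot y=-[b,y]$. Hence $\Omega$ is the required geodesic.

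We have $\alpha_t(\Omega)=\Omega+\int_0^t\alpha_s(z)\,ds$, and $z$ is bounded. Therefore $i[D,\Omega]=z$, which means $H_\lambda\Omega=\Omega D$. Consequently
$$\Omega-e^{itH_\lambda}e^{-itD}=e^{itH_\lambda}e^{-itD}\,\alpha_t(Iz).$$
As $t\to-\infty$, the operator $\alpha_t(Iz)$ tends strongly to zero. For a test kernel $z$ this holds because its support escapes to infinity while its norm stays bounded. The general case follows from (12) by density. □

## 7 Concluding Remark

Noncompactness of the structure group was the obstacle to defining the Einstein equation of the groupoid model. It turns out to be exactly the condition under which the inner derivations admit a gauge invariant, positive definite, flat geometry. With this geometry the splitting of the Einstein equation proposed in [1] becomes a theorem, for the Lorentz group in particular.

The construction has limits. The module $V$ is not the module of all derivations, and uniqueness is proved only among spectral metrics. The flat inner sector produces no matter and requires $\Lambda=0$. By Theorem 5.2, an inner metric compatible with $\Lambda\ne0$ would have to lie outside the spectral class.
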